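\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\Rbar}{\bar{\mathbb{R}}}

\begin{document}

\title{A Short Derivation of the Limit Distributions of Thresholding
Estimators in High-Dimensional Gaussian Regression Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of P\"{o}tscher and Schneider (2011) on
the moving-parameter limit distributions of hard-, soft-, and adaptive
soft-thresholding estimators. The estimation error is written as one
expression in a normal variable and an independent chi variable, and the limit
is taken inside that expression. This treats together the three estimators,
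known and unknown error-variance, and bounded and diverging degrees of freedom.
One boundary case needs a further step, supplied by the central limit theorem.
Their theorems on selection probabilities, on the uniform convergence rate, and
on the effect of estimating the variance also receive short proofs. The last of
these is strengthened to an explicit total variation bound that includes
adaptive soft-thresholding.
\end{abstract}

\section{Introduction}

We consider hard-, soft-, and adaptive soft-thresholding of the least-squares
estimator in a Gaussian regression with $n$ observations and $k=k(n)$
regressors. Under orthogonal design the last two are the Lasso of Tibshirani
(1996) and the adaptive Lasso of Zou (2006). Limit distributions for estimators
of this kind were obtained by Knight and Fu (2000), Fan and Li (2001), and Zou
(2006). Leeb and P\"{o}tscher (2005) explain why such limits can mislead unless
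the true parameter is allowed to move with $n$. For orthogonal design and known
error-variance, the moving-parameter limits are found in P\"{o}tscher and Leeb
(2009) and P\"{o}tscher and Schneider (2009). P\"{o}tscher and Schneider (2011),
henceforth PS, allow for arbitrary design of full rank, diverging $k$, and
unknown error-variance. [For later work on confidence sets and on other
regression models see Schneider (2016) and Reichold and Schneider (2025).]

The main result of PS is the list of all moving-parameter limits in the
unknown-variance case. It is spread over six theorems, one for each estimator
and each type of tuning (Theorems 33--38 in the version of November 2011, whose
numbering we use). Their proof, the only one known to us, starts from the
finite-sample distributions and treats the estimators separately. It uses
convergence of mixture densities, the known-variance limits of the two 2009
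papers, a theorem comparing the known- and the unknown-variance case, and an
$L_{1}$ limit theorem for the chi density that rests on a unimodality result of
Ibragimov (1956).

The proof in the present paper needs none of these tools. To describe it, let
$Z$ be the standardized least-squares error, let $S$ be the ratio of the
estimated to the true standard deviation, and let $\nu_{n}$ and $e_{n}$ be the
standardized coefficient and threshold. The standardized error of the
thresholding estimator is then exactly
\begin{equation*}
Z-e_{n}S\,\psi \left( \frac{Z+\nu_{n}}{e_{n}S}\right) ,
\end{equation*}
where the bounded function $\psi$ encodes the thresholding rule. If $e_{n}$ has
a finite limit, we pass to the limit in this expression. If
$e_{n}\rightarrow \infty$, we divide by $e_{n}$ first. This fails only when the
argument of $\psi$ converges to a jump of $\psi$ with positive probability,
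which happens in a single case and only for hard-thresholding. There it remains
to compute one probability.

The ingredients have precedents. The correspondence between thresholding rules
and the $\psi$-functions of robust statistics is known; see Gannaz (2007) and
She and Owen (2011). PS themselves express the estimators through normal
variables in the proofs of their Theorems 36, 37(b), and 38(b), and these
passages are the closest antecedent of our argument. They also use, in the
proof of their Theorem 16, that thresholding moves the least-squares estimator
by at most the threshold. Reichold and Schneider (2025) express limits of the
adaptive Lasso in cointegrating regressions as functions of the least-squares
limit. Treating a linear combination of $Z$ and $S$ as normal is the classical
approximation to the non-central $t$-distribution; see Jennett and Welch (1939)
and Johnson and Welch (1940).

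\bigskip

What is gained can be summarized in three points:

\begin{itemize}
\item Theorems 33--38 of PS and their known-variance counterparts follow from
one argument (Theorem \ref{main}). Apart from least-squares theory, it uses only
the law of large numbers, the central limit theorem, and elementary facts about
weak convergence.

\item The three regimes for the growth of $n-k$ that PS distinguish in the
boundary case are instances of one formula (Theorem \ref{select}(c)).

\item The other three theorems of PS (Theorems 11, 16, and 30) are proved as
well. Theorem 30 is obtained with an explicit bound and in total variation for
all three estimators (Theorem \ref{close}). For adaptive soft-thresholding PS
prove only the supremum norm version, and mention the stronger one in a footnote
as probably true.
\end{itemize}

Section \ref{model} sets up the model and the representation. Sections
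\ref{variable}, \ref{rate}, and \ref{FS} concern selection probabilities,
convergence rates, and finite-sample distributions. The main theorem is in
Section \ref{LS}. Of the three preceding sections its proof uses only Theorem
\ref{select}(c). The proofs are collected in Section \ref{prfs}.

\section{The Model and the Estimators\label{model}}

Let $Y=X\theta +u$, where $X$ is a nonstochastic $n\times k$ matrix of rank
$k\geq 1$ and $u\sim N(0,\sigma ^{2}I_{n})$ with $0<\sigma <\infty$. Both $k$
and $X$ may depend on $n$. Write $\hat{\theta}_{LS}$ for the least-squares
estimator and, if $n>k$, put
$\hat{\sigma}^{2}=\Vert Y-X\hat{\theta}_{LS}\Vert ^{2}/(n-k)$. We fix a
coordinate $i$, consider only those $n$ with $i\leq k(n)$, and mostly drop $i$
from the notation. Let $\xi_{n}>0$ be given by
$\xi_{n}^{2}=((X^{\prime}X/n)^{-1})_{ii}$, and let $\eta_{n}>0$ be a tuning
parameter.

For $t\geq 0$ set $\tau_{t}(y)=0$ if $|y|\leq t$, and for $|y|>t$ set
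\begin{equation*}
\tau_{t}(y)=y\quad \text{(H)},\qquad
\tau_{t}(y)=y-t\sign(y)\quad \text{(S)},\qquad
\tau_{t}(y)=y-t^{2}/y\quad \text{(AS)}.
\end{equation*}
The labels stand for hard-, soft-, and adaptive soft-thresholding. The
estimators are
\begin{equation*}
\bar{\theta}_{i}=\tau_{\bar{\sigma}\xi_{n}\eta_{n}}(\hat{\theta}_{LS,i}).
\end{equation*}
In the \emph{unknown-variance case} $\bar{\sigma}=\hat{\sigma}$, and we put
$m_{n}=n-k\geq 1$. In the \emph{known-variance case} $\bar{\sigma}=\sigma$, and
we put $m_{n}=\infty$. Unless the contrary is said, every statement applies to
all six estimators.

For $t>0$ we have $\tau_{t}(y)=y-t\psi (y/t)$, where $\psi (u)=u$ for
$|u|\leq 1$, and for $1<|u|\leq \infty$
\begin{equation*}
\psi (u)=0\quad \text{(H)},\qquad
\psi (u)=\sign(u)\quad \text{(S)},\qquad
\psi (u)=1/u\quad \text{(AS)},
\end{equation*}
with $1/(\pm \infty )=0$. \emph{Thus $|\psi |\leq 1$, and $\psi$ is continuous
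on $\Rbar=[-\infty ,\infty ]$ except for jumps at $\pm 1$ in case (H).}

Take independent standard normal variables $Z,N_{1},N_{2},\ldots$ on one
probability space, and define
\begin{equation*}
S_{m}=\left( (N_{1}^{2}+\cdots +N_{m}^{2})/m\right) ^{1/2}
\quad \text{for }m\in \mathbb{N},\qquad S_{\infty}=1.
\end{equation*}
Then $S_{m}^{2}$ has mean $1$ and variance $2/m$. By the strong law of large
numbers,
\begin{equation}
S_{m_{n}}\rightarrow S_{m}>0\quad \text{a.s.\ whenever }m_{n}\rightarrow m
\text{ in }\mathbb{N}\cup \{\infty \}.  \label{slln}
\end{equation}
Abbreviate
\begin{equation*}
e_{n}=n^{1/2}\eta_{n},\qquad
\nu_{n}=n^{1/2}\theta_{i}/(\sigma \xi_{n}),\qquad
\zeta_{n}=\nu_{n}/e_{n}=\theta_{i}/(\sigma \xi_{n}\eta_{n}).
\end{equation*}
By least-squares theory, the pair
$(n^{1/2}\hat{\theta}_{LS,i}/(\sigma \xi_{n}),\bar{\sigma}/\sigma )$ is
distributed as $(Z+\nu_{n},S_{m_{n}})$. Since $\tau_{ct}(cy)=c\tau_{t}(y)$ for
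$c>0$, it follows that $n^{1/2}(\bar{\theta}_{i}-\theta_{i})/(\sigma \xi_{n})$
is distributed as
\begin{equation}
W_{n}=\tau_{e_{n}S_{m_{n}}}(Z+\nu_{n})-\nu_{n}
=Z-e_{n}S_{m_{n}}\psi (R_{n}),\qquad \text{where }
R_{n}=\frac{Z+\nu_{n}}{e_{n}S_{m_{n}}}.  \label{rep}
\end{equation}
In this representation $\bar{\theta}_{i}=0$ corresponds to $|R_{n}|\leq 1$, and
$\bar{\theta}_{i}\leq 0$ corresponds to $R_{n}\leq 1$.

In Theorems \ref{select} and \ref{main} the parameters $\theta$ and $\sigma$
may depend on $n$. We assume there that
$m_{n}\rightarrow m\in \mathbb{N}\cup \{\infty \}$, and that one of the
following holds:

\begin{description}
\item[(A)] \emph{Conservative tuning:} $e_{n}\rightarrow e\in [0,\infty )$ and
$\nu_{n}\rightarrow \nu \in \Rbar$.

\item[(B)] \emph{Consistent tuning:} $e_{n}\rightarrow \infty$ and
$\zeta_{n}\rightarrow \zeta \in \Rbar$.
\end{description}

\noindent Finite $m$ means that $n-k$ is eventually constant, while $m=\infty$
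covers both $n-k\rightarrow \infty$ and known variance. By the \emph{boundary
case} we mean (B) with $m=\infty$ and $|\zeta |=1$. In that case we use
\begin{equation*}
r_{n}=e_{n}-\zeta \nu_{n},\qquad d_{n}=e_{n}/(2m_{n})^{1/2},
\end{equation*}
so that $d_{n}=0$ if the variance is known. PS assume in addition that
$\xi_{n}\eta_{n}\rightarrow 0$ and $\sup_{n}\xi_{n}^{2}/n<\infty$; we do not
need these conditions.

Finally, $\Phi$ and $\phi$ are the standard normal cdf and density, $\rho_{m}$
is the density of $S_{m}$ for finite $m$, and $\delta_{z}$ is pointmass at $z$.

\section{Variable Selection Probabilities\label{variable}}

The following result contains Theorem 11 and Proposition 8 of PS. Let
$p_{n}=P(\bar{\theta}_{i}=0)$.

\begin{theorem}
\label{select}
(a) Under (A),
$p_{n}\rightarrow E\left[ \Phi (-\nu +eS_{m})-\Phi (-\nu -eS_{m})\right]$.

(b) Under (B), outside the boundary case,
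$p_{n}\rightarrow P(S_{m}\geq |\zeta |)$. This limit equals
$P(\chi_{m}^{2}>m\zeta ^{2})$ if $m<\infty$, and $\ind(|\zeta |<1)$ if
$m=\infty$.

(c) In the boundary case,
\begin{equation*}
p_{n}=\Phi \left( r_{n}/(1+d_{n}^{2})^{1/2}\right) +o(1).
\end{equation*}
In particular, for $r,r^{\prime}\in \Rbar$:

\qquad 1. $d_{n}\rightarrow 0$ and $r_{n}\rightarrow r$ imply
$p_{n}\rightarrow \Phi (r)$.

\qquad 2. $d_{n}\rightarrow d\in (0,\infty )$ and $r_{n}\rightarrow r$ imply
$p_{n}\rightarrow \Phi (r/(1+d^{2})^{1/2})=\int \Phi (dt+r)\phi (t)\,dt$.

\qquad 3. $d_{n}\rightarrow \infty$ and $r_{n}/d_{n}\rightarrow r^{\prime}$
imply $p_{n}\rightarrow \Phi (r^{\prime})$.
\end{theorem}

Items 1--3 are cases 3--5 of Theorem 11(b2) in PS. The formula shows why the
growth of $n-k$ matters. The standardized least-squares estimator has variance
$1$, the estimated threshold fluctuates with asymptotic variance $d_{n}^{2}$,
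and the two variances add.

\section{Consistency and Uniform Convergence Rate\label{rate}}

Put $a_{n}=\min (n^{1/2}/\xi_{n},(\xi_{n}\eta_{n})^{-1})$. Parts (b) and (c)
below, together with the upper bound in (a), give Theorem 16 of PS.

\begin{theorem}
\label{cons}
(a) There is an absolute constant $\kappa >0$ such that, for all $n$, $\theta$,
$\sigma$, and $M>0$,
\begin{align}
P\left( a_{n}|\bar{\theta}_{i}-\theta_{i}|>\sigma M\right) &\leq 2/M,
\label{upper} \\
P\left( \bar{\theta}_{i}\leq 0\right) &\geq \kappa \qquad
\text{if }0<\theta_{i}\leq \sigma /(2a_{n}).  \label{lower}
\end{align}

(b) $\bar{\theta}_{i}$ is consistent for $\theta_{i}$ if and only if
$\xi_{n}\eta_{n}\rightarrow 0$ and $\xi_{n}/n^{1/2}\rightarrow 0$. In that case
$\sup_{\theta ,\sigma}P(|\bar{\theta}_{i}-\theta_{i}|>\sigma \varepsilon )
\rightarrow 0$ for each $\varepsilon >0$.

(c) Let $b_{n}\geq 0$. If for each $\varepsilon >0$ there is an $M>0$ with
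\begin{equation*}
\limsup_{n\rightarrow \infty}\,\sup_{\theta ,\sigma}
P\left( b_{n}|\bar{\theta}_{i}-\theta_{i}|>\sigma M\right) <\varepsilon ,
\end{equation*}
then $b_{n}=O(a_{n})$.
\end{theorem}

\section{Finite-Sample Distributions\label{FS}}

The formulas in this section serve to write the limits out and to prove Theorem
\ref{close}. For $t\geq 0$ and $w\geq 0$ define
\begin{equation*}
q_{t}(w)=\max (w,t)\quad \text{(H)},\qquad
q_{t}(w)=w+t\quad \text{(S)},\qquad
q_{t}(w)=w/2+\sqrt{w^{2}/4+t^{2}}\quad \text{(AS)},
\end{equation*}
and put $q_{t}(w)=-q_{t}(-w)$ for $w<0$. The function $q_{t}$ is nondecreasing,
and it jumps from $-t$ to $t$ at zero. Elsewhere its derivative is, almost
everywhere, $\ind(|w|>t)$, $1$, and $(1+|w|/\sqrt{w^{2}+4t^{2}})/2$,
respectively.

\begin{proposition}
\label{finite}
For $\nu \in \mathbb{R}$ and $t\geq 0$, the variable $\tau_{t}(Z+\nu )-\nu$ has
the cdf
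\begin{equation*}
G_{\nu ,t}(x)=\Phi \left( q_{t}(x+\nu )-\nu \right) ,
\end{equation*}
which corresponds to the measure
\begin{equation}
\left\{ \Phi (-\nu +t)-\Phi (-\nu -t)\right\} d\delta_{-\nu}(x)
+\phi \left( q_{t}(x+\nu )-\nu \right) q_{t}^{\prime}(x+\nu )\,dx.
\label{measure}
\end{equation}
Consequently, $n^{1/2}(\bar{\theta}_{i}-\theta_{i})/(\sigma \xi_{n})$ has the
cdf $x\mapsto EG_{\nu_{n},e_{n}S_{m_{n}}}(x)$.
\end{proposition}

Up to a rescaling of $x$, these are Propositions 19--21 and 23--25 of PS.
Written out, with the upper sign for $x+\nu \geq 0$ and the lower sign
otherwise,
\begin{equation*}
G_{\nu ,t}(x)=\left\{
\begin{array}{ll}
\Phi (x)\ind(|x+\nu |>t)+\Phi (-\nu \pm t)\ind(|x+\nu |\leq t) & \text{(H)},
\\[2pt]
\Phi (x\pm t) & \text{(S)}, \\[2pt]
\Phi \left( (x-\nu )/2\pm \sqrt{(x+\nu )^{2}/4+t^{2}}\right) & \text{(AS)}.
\end{array}
\right.
\end{equation*}

\section{Large-Sample Distributions\label{LS}}

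\subsection{Conservative and Consistent Tuning}

We now state the main theorem.

\begin{theorem}
\label{main}
(a) Under (A), $n^{1/2}(\bar{\theta}_{i}-\theta_{i})/(\sigma \xi_{n})$ converges
in distribution to
\begin{equation*}
W=Z-eS_{m}\,\psi \left( \frac{Z+\nu}{eS_{m}}\right) ,
\end{equation*}
which is to be read as $W=Z$ if $e=0$.

(b) Under (B), except for hard-thresholding in the boundary case,
$(\bar{\theta}_{i}-\theta_{i})/(\sigma \xi_{n}\eta_{n})$ converges in
distribution to
\begin{equation*}
V=-S_{m}\,\psi (\zeta /S_{m}).
\end{equation*}

(c) For hard-thresholding in the boundary case, suppose that
$r_{n}/(1+d_{n}^{2})^{1/2}\rightarrow c\in \Rbar$. Then the distribution of
$(\bar{\theta}_{i}-\theta_{i})/(\sigma \xi_{n}\eta_{n})$ converges weakly to
\begin{equation*}
\Phi (c)\delta_{-\zeta}+(1-\Phi (c))\delta_{0}.
\end{equation*}
This applies in each of the cases 1--3 of Theorem \ref{select}(c), with
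$\Phi (c)$ the limit given there.
\end{theorem}

PS describe the limits by their cdfs and measures. These are read off as
follows.

\begin{corollary}
\label{explicit}
(a) If $|\nu |<\infty$, then $W$ has the cdf
$\int_{0}^{\infty}G_{\nu ,se}(x)\rho_{m}(s)\,ds$ for $m<\infty$, and
$G_{\nu ,e}(x)$ for $m=\infty$. Its atom and density are obtained from
(\ref{measure}) in the same way. If $|\nu |=\infty$, then $W$ is standard normal
in cases (H) and (AS), and has the cdf $E\Phi (x+\sign(\nu )eS_{m})$ in case (S).

(b) Let $m=\infty$. Then $V$ is the constant $-\psi (\zeta )$. It equals
$-\zeta$ if $|\zeta |\leq 1$. Otherwise it equals $0$, $-\sign(\zeta )$, and
$-1/\zeta$ in cases (H), (S), and (AS), respectively.

(c) Let $m<\infty$. Then $V$ has mass $P(\chi_{m}^{2}>m\zeta ^{2})$ at $-\zeta$
(no such atom if $|\zeta |=\infty$), and:

\qquad 1. In case (H), the remaining mass is located at $0$.

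\qquad 2. In case (S), the remaining mass has the density $\rho_{m}(|x|)$ on the
interval between $0$ and $-\zeta$.

\qquad 3. In case (AS), $V=0$ if $|\zeta |\in \{0,\infty \}$. Otherwise $V$ lies
between $0$ and $-\zeta$. For $\zeta >0$ its cdf is
$P(\chi_{m}^{2}>m|x\zeta |)$ on $-\zeta \leq x<0$, and for $\zeta <0$ it is
$P(\chi_{m}^{2}\leq m|x\zeta |)$ on $0\leq x<-\zeta$.
\end{corollary}

Part (a) gives Theorems 33--35 of PS. Parts (b) and (c), together with Theorem
\ref{main}(c), give their Theorems 36--38. Taking $m_{n}=\infty$ gives their
known-variance Propositions 27--29.

\begin{remark}
\normalfont\emph{(Other estimators)} The proof of Theorem \ref{main}(a),(b)
applies unchanged to any rule $y-t\psi (y/t)$ for which $\psi$ is bounded and
continuous on $\Rbar$. This includes thresholding based on the SCAD penalty of
Fan and Li (2001) and on the minimax concave penalty of Zhang (2010) with shape
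parameter larger than one. PS mention both in their Remark 3, but do not analyze
them under unknown variance.
\end{remark}

\subsection{Closeness of the Known- and the Unknown-Variance Distributions}

Let $\Vert f\Vert_{TV}$ denote the total variation of a function $f$ over
$\mathbb{R}$. For a difference of two cdfs this is the total variation norm of
the corresponding signed measure, and it dominates the supremum norm.

\begin{theorem}
\label{close}
Fix one of the three rules, $n>k$, and a scaling factor $\alpha >0$. Let $H$ and
$H^{\ast}$ be the cdfs of $\alpha (\bar{\theta}_{i}-\theta_{i})/\sigma$ in the
known-variance and in the unknown-variance case, respectively. Then
\begin{equation*}
\sup_{\theta ,\sigma}\Vert H-H^{\ast}\Vert_{TV}\leq
\frac{6}{\sqrt{\pi}}\,\frac{n^{1/2}\eta_{n}}{(n-k)^{1/2}}.
\end{equation*}
\end{theorem}

The left-hand side thus tends to zero if
$n^{1/2}\eta_{n}(n-k)^{-1/2}\rightarrow 0$. This implies Theorem 30 of PS, and
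it confirms the total variation version for adaptive soft-thresholding suggested
in their footnote to that theorem.

\section{Proofs\label{prfs}}

\subsection{Proofs for Section \ref{variable}}

\textbf{Proof of Theorem \ref{select}:} Recall that
$p_{n}=P(|R_{n}|\leq 1)=P(|Z+\nu_{n}|\leq e_{n}S_{m_{n}})$.

(a) By (\ref{slln}), $|Z+\nu_{n}|-e_{n}S_{m_{n}}\rightarrow |Z+\nu |-eS_{m}$ a.s.
The limit is a.s.\ nonzero, because $Z$ has a density and is independent of
$S_{m}$. Hence $p_{n}\rightarrow P(|Z+\nu |\leq eS_{m})$, which is the stated
value.

(b) Here $R_{n}=(Z/e_{n}+\zeta_{n})/S_{m_{n}}\rightarrow \zeta /S_{m}$ a.s.
Outside the boundary case the limit is a.s.\ different from $\pm 1$. Hence
$p_{n}\rightarrow P(|\zeta |/S_{m}\leq 1)$.

(c) Since $|\zeta |=1$ and $Z$ is symmetric, we may replace $\nu_{n}$ by
$\zeta \nu_{n}$ in $p_{n}$. Since $\zeta \nu_{n}\rightarrow \infty$, the event
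$Z+\zeta \nu_{n}<0$ has vanishing probability. Therefore
\begin{equation*}
p_{n}=P\left( Z-e_{n}(S_{m_{n}}-1)\leq r_{n}\right) +o(1).
\end{equation*}
In the known-variance case this is $\Phi (r_{n})+o(1)$, as claimed. Otherwise
$e_{n}(S_{m_{n}}-1)=d_{n}U_{n}$ with
\begin{equation*}
U_{n}=(2m_{n})^{1/2}(S_{m_{n}}-1)
=(m_{n}/2)^{1/2}(S_{m_{n}}^{2}-1)\cdot \frac{2}{S_{m_{n}}+1}.
\end{equation*}
By the central limit theorem and (\ref{slln}), $U_{n}$ converges in distribution
to $N(0,1)$. Weak convergence to a continuous cdf is uniform (P\'{o}lya's
theorem), so
$\varepsilon_{n}=\sup_{x}|P(U_{n}\geq x)-P(N_{1}\geq x)|\rightarrow 0$. The event
in question is $U_{n}\geq (Z-r_{n})/d_{n}$, and $Z$ is independent of $U_{n}$ and
of $N_{1}$. Conditioning on $Z$ shows that replacing $U_{n}$ by $N_{1}$ changes
its probability by at most $\varepsilon_{n}$. Thus
\begin{equation*}
p_{n}=P(Z-d_{n}N_{1}\leq r_{n})+o(1)
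=\Phi \left( r_{n}/(1+d_{n}^{2})^{1/2}\right) +o(1).
\end{equation*}
Items 1--3 follow. The two expressions in item 2 agree because both equal
$P(Z-dN_{1}\leq r)$. $\blacksquare$

\subsection{Proofs for Section \ref{rate}}

\textbf{Proof of Theorem \ref{cons}:} (a) We have
$a_{n}=n^{1/2}/(\xi_{n}\max (1,e_{n}))$. By (\ref{rep}),
$a_{n}|\bar{\theta}_{i}-\theta_{i}|/\sigma$ is therefore distributed as
\begin{equation*}
|W_{n}|/\max (1,e_{n})\leq |Z|+S_{m_{n}}.
\end{equation*}
The right-hand side has mean at most $2$, and Markov's inequality gives
(\ref{upper}).

If $\theta_{i}\leq \sigma /(2a_{n})$, then $\nu_{n}\leq (1+e_{n})/2$. On the
event $\{Z\leq -1/2,\ S_{m_{n}}\geq 1/2\}$ we then have
$Z+\nu_{n}\leq e_{n}/2\leq e_{n}S_{m_{n}}$, that is, $R_{n}\leq 1$. So
(\ref{lower}) holds with $\kappa =\Phi (-1/2)\inf_{m}P(S_{m}\geq 1/2)$. The
infimum is positive, since its terms are positive and tend to $1$.

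(b) The two conditions say that $a_{n}\rightarrow \infty$. If they hold, apply
(\ref{upper}) with $M=a_{n}\varepsilon$. If they fail, then $a_{n}\leq K<\infty$
along a subsequence. For the fixed value $\theta_{i}=\sigma /(2K)$,
(\ref{lower}) gives
$P(|\bar{\theta}_{i}-\theta_{i}|\geq \theta_{i})\geq \kappa$ along that
subsequence, so $\bar{\theta}_{i}$ is not consistent.

(c) Take the $M$ that belongs to $\varepsilon =\kappa$, and let
$\theta_{i}=\sigma /(2a_{n})$. By (\ref{lower}),
$b_{n}|\bar{\theta}_{i}-\theta_{i}|\geq \sigma b_{n}/(2a_{n})$ has probability at
least $\kappa$. Hence $b_{n}/(2a_{n})\leq M$ for all large $n$. $\blacksquare$

\subsection{Proofs for Section \ref{FS}}

\textbf{Proof of Proposition \ref{finite}:} From the definitions,
$\tau_{t}(y)\leq w$ for $y<q_{t}(w)$, and $\tau_{t}(y)>w$ for $y>q_{t}(w)$. [In
case (AS) and for $w\neq 0$, $q_{t}(w)$ is the root of $y^{2}-wy-t^{2}$ that has
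the sign of $w$.] Hence
$P(\tau_{t}(Z+\nu )\leq x+\nu )=P(Z+\nu \leq q_{t}(x+\nu ))=G_{\nu ,t}(x)$. The
jump of $q_{t}$ at zero gives the atom in (\ref{measure}). On either side of zero
$q_{t}$ is Lipschitz, and differentiation gives the density. For the last claim,
condition on $S_{m_{n}}$ in (\ref{rep}). $\blacksquare$

\subsection{Proofs for Section \ref{LS}}

\textbf{Proof of Theorem \ref{main}:} By (\ref{rep}) we have to find the limit
of $W_{n}$ in (a), and that of $W_{n}/e_{n}$ in (b) and (c).

(a) If $e=0$, then $|W_{n}-Z|\leq e_{n}S_{m_{n}}\rightarrow 0$ a.s. If $e>0$,
then (\ref{slln}) gives $R_{n}\rightarrow (Z+\nu )/(eS_{m})$ a.s.\ in $\Rbar$.
Since $Z$ has a density and is independent of $S_{m}$, this limit is a.s.\
different from $\pm 1$, and hence is a continuity point of $\psi$. So
$W_{n}\rightarrow W$ a.s.

(b) Now $R_{n}=(Z/e_{n}+\zeta_{n})/S_{m_{n}}\rightarrow \zeta /S_{m}$ a.s. The
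limit is a.s.\ a continuity point of $\psi$. Indeed, $\psi$ is continuous in
cases (S) and (AS), and $P(S_{m}=|\zeta |)=0$ outside the boundary case. So
\begin{equation*}
W_{n}/e_{n}=Z/e_{n}-S_{m_{n}}\psi (R_{n})\rightarrow V\quad \text{a.s.}
\end{equation*}

(c) For hard-thresholding, $W_{n}/e_{n}$ equals $-\zeta_{n}$ if $|R_{n}|\leq 1$,
and $Z/e_{n}$ otherwise. It therefore differs from $-\zeta \ind(|R_{n}|\leq 1)$
by a term tending to zero a.s. By Theorem \ref{select}(c),
$P(|R_{n}|\leq 1)\rightarrow \Phi (c)$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Corollary \ref{explicit}:} (a) For finite $\nu$ we have
$W=\tau_{eS_{m}}(Z+\nu )-\nu$. Condition on $S_{m}$ and use Proposition
\ref{finite}. For infinite $\nu$ we have $W=Z-eS_{m}\psi (\nu )$, where
$\psi (\nu )$ is $\sign(\nu )$ in case (S) and $0$ in the other two cases.

(b) This holds because $S_{\infty}=1$.

(c) On the event $S_{m}\geq |\zeta |$ we have $V=-\zeta$. On its complement $V$
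equals $0$, $-\sign(\zeta )S_{m}$, and $-S_{m}^{2}/\zeta$ in cases (H), (S), and
(AS), respectively. In case (AS) with $0<|\zeta |<\infty$ this says that
$V=-\sign(\zeta )\min (|\zeta |,S_{m}^{2}/|\zeta |)$. All claims now follow from
$mS_{m}^{2}\sim \chi_{m}^{2}$. $\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{close}:} We first show that, for
$\nu \in \mathbb{R}$ and $t>s>0$,
\begin{equation}
\Vert G_{\nu ,t}-G_{\nu ,s}\Vert_{TV}\leq 6\phi (0)(t-s).  \label{lip}
\end{equation}
With $w=x+\nu$ we have $G_{\nu ,t}(x)-G_{\nu ,s}(x)=D(w)I(w)$, where
\begin{equation*}
D=q_{t}-q_{s},\qquad
I=\int_{0}^{1}\phi \left( \lambda q_{t}+(1-\lambda )q_{s}-\nu \right) d\lambda .
\end{equation*}
Each integrand in $I$ is $\phi$ composed with a monotone function. Hence
$\Vert I\Vert_{\infty}\leq \phi (0)$ and $\Vert I\Vert_{TV}\leq 2\phi (0)$.

On $[0,\infty )$ the function $D$ is nonnegative and nonincreasing, with
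$D(0)=t-s$. This is evident in cases (H) and (S), and in case (AS) it follows
from
\begin{equation*}
D(w)=\frac{t^{2}-s^{2}}{\sqrt{w^{2}/4+t^{2}}+\sqrt{w^{2}/4+s^{2}}}.
\end{equation*}
Moreover, $D(-w)=-D(w)$ for $w\neq 0$. So $D$ has variation at most $t-s$ on each
half-line, and a jump of size $2(t-s)$ at zero. This gives
$\Vert D\Vert_{\infty}=t-s$ and $\Vert D\Vert_{TV}\leq 4(t-s)$. Now (\ref{lip})
follows from
\begin{equation*}
\Vert DI\Vert_{TV}\leq \Vert D\Vert_{\infty}\Vert I\Vert_{TV}
+\Vert I\Vert_{\infty}\Vert D\Vert_{TV}.
\end{equation*}

Total variation is unaffected by rescaling $x$, so we may take
$\alpha =n^{1/2}/\xi_{n}$. Write $S=S_{n-k}$. By Proposition \ref{finite},
$H-H^{\ast}=E[G_{\nu_{n},e_{n}}-G_{\nu_{n},e_{n}S}]$. Using (\ref{lip}) and
$|S-1|\leq |S^{2}-1|$, we obtain
\begin{equation*}
\Vert H-H^{\ast}\Vert_{TV}\leq 6\phi (0)\,e_{n}\,E|S^{2}-1|
\leq 6\phi (0)\,e_{n}\left( 2/(n-k)\right) ^{1/2},
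\end{equation*}
which is the stated bound. $\blacksquare$

\section{References}

\quad\ Fan, J. \& R. Li (2001): Variable selection via nonconcave penalized
likelihood and its oracle properties. \emph{Journal of the American Statistical
Association} 96, 1348--1360.

Gannaz, I. (2007): Robust estimation and wavelet thresholding in partially linear
models. \emph{Statistics and Computing} 17, 293--310.

Ibragimov, I.~A. (1956): On the composition of unimodal distributions.
\emph{Theory of Probability and its Applications} 1, 255--260.

Jennett, W.~J. \& B.~L. Welch (1939): The control of proportion defective as
judged by a single quality characteristic varying on a continuous scale.
\emph{Supplement to the Journal of the Royal Statistical Society} 6, 80--88.

Johnson, N.~L. \& B.~L. Welch (1940): Applications of the non-central
$t$-distribution. \emph{Biometrika} 31, 362--389.

Knight, K. \& W. Fu (2000): Asymptotics for lasso-type estimators. \emph{Annals
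of Statistics} 28, 1356--1378.

Leeb, H. \& B.~M. P\"{o}tscher (2005): Model selection and inference: facts and
fiction. \emph{Econometric Theory} 21, 21--59.

P\"{o}tscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum
likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of
Multivariate Analysis} 100, 2065--2082.

P\"{o}tscher, B.~M. \& U. Schneider (2009): On the distribution of the adaptive
LASSO estimator. \emph{Journal of Statistical Planning and Inference} 139,
2775--2790.

P\"{o}tscher, B.~M. \& U. Schneider (2011): Distributional results for
thresholding estimators in high-dimensional Gaussian regression models.
\emph{Electronic Journal of Statistics} 5, 1876--1934. arXiv:1106.6002.

Reichold, K. \& U. Schneider (2025): Beyond the oracle property: adaptive LASSO
in cointegrating regressions with local-to-unity regressors. arXiv:2510.07204.

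Schneider, U. (2016): Confidence sets based on thresholding estimators in
high-dimensional Gaussian regression models. \emph{Econometric Reviews} 35,
1412--1455. arXiv:1308.3201.

She, Y. \& A.~B. Owen (2011): Outlier detection using nonconvex penalized
regression. \emph{Journal of the American Statistical Association} 106,
626--639.

Tibshirani, R. (1996): Regression shrinkage and selection via the lasso.
\emph{Journal of the Royal Statistical Society Series B} 58, 267--288.

Zhang, C.-H. (2010): Nearly unbiased variable selection under minimax concave
penalty. \emph{Annals of Statistics} 38, 894--942.

Zou, H. (2006): The adaptive lasso and its oracle properties. \emph{Journal of
the American Statistical Association} 101, 1418--1429.

\end{document}
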